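\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\gf}{\mathrm{GF}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\Nr}{N_{\mathrm{R}}}
\newcommand{\Jr}{J_{\mathrm{R}}}
\newcommand{\La}{L_{\mathrm{av}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\mb}{\mathbf}

\begin{document}
\title{On the List Size of Rank Metric Codes Near Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The list decoding capacity of rank metric codes is known, but the list size
needed to approach it has been only partly understood. We study this list size
for matrices of any fixed aspect ratio, square matrices included, at rates
within $\epsilon$ of capacity. We first show that every code, linear or not,
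needs lists of size $\Omega(1/\epsilon)$ under average-radius list decoding. We
then show that random linear codes are average-radius list decodable with lists
of size $O(1/\epsilon)$ over every finite field, with a constant that does not
depend on the field. This settles a problem of Guruswami, Li, and Singhal and
determines the order of the optimal average-radius list size. The independence
of the field is new even for ordinary list decoding. Finally, for any fixed
field and all small $\epsilon$, we prove that the ordinary list size of a random
linear code lies between $\lceil h/\epsilon\rceil$ and
$\lfloor h/\epsilon\rfloor+1$, where $1-h$ is the capacity. These two values
coincide unless $h/\epsilon$ is an integer.
\end{abstract}

\section{Introduction}\label{sec:intro}

Rank metric codes \cite{delsarte,gabidulin,roth} are sets of $m\times n$
matrices over $\gf(q)$, with the rank of the difference as the distance. They
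are used for error control in network coding \cite{skk}, in storage, and in
cryptography. Their list decoding capacity was determined by Ding \cite{ding}.
If $n/m$ tends to $b\in(0,1]$, then the largest rate at which errors of rank
$\rho n$ can be list decoded is
\[
 1-h(\rho)=(1-\rho)(1-b\rho),\qquad\text{where } h(\rho)=\rho(1+b-b\rho).
\]

A basic question left by this result is how the \textbf{list size} grows when
the rate is $1-h(\rho)-\epsilon$ and $\epsilon$ tends to $0$. The question has
two standard forms. Ordinary list decoding forbids $L+1$ codewords within
distance $\rho n$ of one matrix. Average-radius list decoding forbids $L+1$
codewords whose \emph{mean} distance to one matrix is at most $\rho n$. For
random $\gf(q)$-linear codes, Ding obtained ordinary lists of size exponential
in $1/\epsilon$. Guruswami and Resch \cite{gr} reduced this to
$O_{\rho,q}(1/\epsilon)$, with a constant that depends on $q$. For $q=2$, Li and
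Wootters \cite{lw} obtained $h(\rho)/\epsilon+2$, and this bound was extended to
average radius in \cite{glmrsw}, again for $q=2$. Guruswami, Li, and Singhal
\cite{gls} recently treated average-radius list decoding of random linear codes
in the Hamming metric, and they list the extension to the rank metric as an open
problem. In the other direction, we know of no lower bound that holds for all
codes of a fixed aspect ratio and grows as $\epsilon$ tends to $0$.

In this paper we solve that problem and prove a matching lower bound. Our
results, for fixed $b$ and $\rho$ and for large $n$, are the following.
\begin{itemize}
\item We derive a bound for arbitrary codes that interpolates between the
Singleton bound and the capacity. It shows that \textbf{every} code of rate
$1-h(\rho)-\epsilon$ has average-radius list size at least
$(1-\rho)(\rho^2-\epsilon)/\epsilon$ (Corollary~\ref{cor:converse}).

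\item We show that a random linear code of this rate has average-radius list
size $O(1/\epsilon)$ (Corollary~\ref{cor:average}). The constant is
\textbf{independent of $q$}, and $q$ may grow with $n$ in any way. The optimal
average-radius list size is thus $\Theta(1/\epsilon)$ over every field, and
linear codes attain it.

\item For fixed $q$ and small $\epsilon$, we show that the ordinary list size of
a random linear code is \textbf{exactly} $\lceil h(\rho)/\epsilon\rceil$, with a
possible excess of one when $h(\rho)/\epsilon$ is an integer
(Proposition~\ref{prop:exact}). Even for $q=2$ this sharpens \cite{lw}.
\end{itemize}
The first result concerns average radius only. We do not know whether the
ordinary list size of every code must grow as $\epsilon$ tends to $0$.

Our starting point is the method by which Gadouleau and Yan \cite{gy} bounded
the error probability of bounded distance decoders. They count codewords one row
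space at a time and compare the outcome with the count for the whole space. A
symmetry of the intersection numbers then turns this comparison into the
probability that a corrupted codeword falls near another codeword. We run this
argument with the inequalities reversed and at the list decoding radius. It then
produces a matrix that is close to one codeword and not far from many others.
For the upper bounds we use their equal row space channel as a weight on the
ball, which makes linear dependencies between errors easy to count.

Some related work should be distinguished from ours. Random Gabidulin codes are
shown to have optimal list decoding properties in \cite{gxyz1,gxyz2,yz}. There
the target radius is one minus the rate, so $n/m$ must tend to $0$ with the gap.
In the Hamming metric, the lower bound for average radius is
$\Omega(1/\sqrt\epsilon)$ \cite{gn,gls}, and the list size of random binary
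linear codes is determined up to an additive constant in \cite{lw,glmrsw}. We
also borrow several techniques. The union bound over linearly independent errors
is due to Zyablov and Pinsker \cite{zp}. That dependencies between errors should
be expensive is the idea behind \cite{ghk,gr}, and the second moment method is
applied to random linear codes in \cite{mrrsw}. Our use of H\"older's inequality
follows Hal\'asz \cite{halasz}. The dependence on $q$ is removed with a chain of
nested loci of high multiplicity, a device taken from Faltings' product theorem
\cite{faltings}.

Section~\ref{sec:prelim} collects notation and known facts.
Section~\ref{sec:all} treats arbitrary codes, and Section~\ref{sec:random} treats
random linear codes. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rank Metric Codes}

Throughout, $n\le m$ and $H(u)=u(m+n-u)$, which is increasing on $[0,n]$. We
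write $E_u(q,n)$ for the set of $u$-dimensional subspaces of $\gf(q)^n$. For a
subspace $S$ of $\gf(q)^n$, let $\cU_S$ be the space of matrices
$\mb X\in\gf(q)^{m\times n}$ whose row space $\row(\mb X)$ is contained in $S$.
It has $q^{m\dim S}$ elements. Let $\Nr(u)$ be the number of matrices of rank
$u$. Since $\prod_{j\ge1}(1-q^{-j})>1/4$, we have
\begin{equation}\label{eq:basic}
 q^{u(n-u)}\le{n\brack u}\le4q^{u(n-u)},\qquad \Nr(u)\le4q^{H(u)},\qquad
 |\mathrm{GL}_u(q)|\ge\tfrac14q^{u^2}.
\end{equation}
Given two matrices at distance $d$, let $\Jr(u,s,d)$ be the number of matrices at
distance $u$ from the first and at distance $s$ from the second. Counting
triangles in two ways gives \cite{bcn}
\begin{equation}\label{eq:recip}
 \Nr(d)\Jr(u,s,d)=\Nr(u)\Jr(d,s,u).
\end{equation}

A code is a nonempty set $\cC\subseteq\gf(q)^{m\times n}$, and its rate is
$\log_q|\cC|/(mn)$. Linear always means $\gf(q)$-linear. The \emph{list size}
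$L(\cC,\rho)$ is the largest number of codewords within distance $\rho n$ of one
matrix. The \emph{average-radius list size} $\La(\cC,\rho)$ is the least $L$
such that
\begin{equation}\label{eq:avdef}
 \sum_{i=0}^{L}\rk(\mb Y-\mb C_i)>(L+1)\rho n
\end{equation}
for all $\mb Y$ and all distinct $\mb C_0,\dots,\mb C_L\in\cC$. Clearly
$1\le L(\cC,\rho)\le\La(\cC,\rho)$.

In asymptotic statements, the numbers $b\in(0,1]$, $\rho\in(0,1)$, and
$\epsilon\in(0,1-h(\rho))$ are fixed, while $n\to\infty$ and $n/m\to b$. Unless
stated otherwise, the prime power $q$ may depend on $n$ arbitrarily. In the
proofs, constants implied by $O(\cdot)$ may depend on $b$, $\rho$, and
$\epsilon$, but never on $q$.

\subsection{Multiplicities}

We need two known facts on multiple zeros.

\begin{lemma}[Dvir, Kopparty, Saraf, and Sudan \cite{dkss}]\label{lem:sz}
If a nonzero polynomial in $e$ variables over a field containing $\gf(q)$ has
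degree $u$, then its average order of vanishing on $\gf(q)^e$ is at most $u/q$.
\end{lemma}

The next lemma is the form of B\'ezout's theorem used in \cite{faltings}.

\begin{lemma}\label{lem:bezout}
Let $X$ be the zero set of forms $f_1,\dots,f_N$ of degree $d$ in a projective
space over an algebraically closed field. Let $Z_1,\dots,Z_a$ be distinct
irreducible components of $X$ of codimension $c\ge1$. If every $f_i$ vanishes to
order at least $s\ge1$ along every $Z_j$, then $\sum_j\deg Z_j\le c!\,(d/s)^c$.
\end{lemma}

\begin{IEEEproof}
Take $c$ general linear combinations $g_1,\dots,g_c$ of the $f_i$. Every
component of their zero set that is not contained in $X$ has codimension $c$.
Hence each $Z_j$ is a component of this zero set. The local ring
$(\mathcal O,\mathfrak m)$ of the projective space along $Z_j$ is regular of
dimension $c$. The intersection multiplicity along $Z_j$ is therefore the length
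of $\mathcal O/(g_1,\dots,g_c)$ \cite[Proposition 7.1]{fulton}. This is at least
the length of $\mathcal O/\mathfrak m^s$, which is
$\binom{s+c-1}{c}\ge s^c/c!$. By the refined B\'ezout theorem
\cite[Theorem 12.3]{fulton}, the degrees of the components of codimension $c$,
weighted by their multiplicities, add up to at most $d^c$.
\end{IEEEproof}

\section{List size of arbitrary rank metric codes}\label{sec:all}

We begin with a bound that holds for all parameter values. It requires neither
linearity nor any assumption on the minimum distance.

\begin{proposition}\label{prop:converse}
Let $\cC\subseteq\gf(q)^{m\times n}$ satisfy $|\cC|\ge q^{mn-r}$. Let $L\ge1$ and
$1\le s\le w\le n$ be integers such that
\begin{equation}\label{eq:sw}
 q^{mw-r}\ge2L\qquad\text{and}\qquad q^{H(s)-r}\ge8L.
\end{equation}
Then there are a matrix $\mb Y$ and distinct codewords $\mb C_0,\dots,\mb C_L$
with $\sum_{i=0}^L\rk(\mb Y-\mb C_i)\le w+(L-1)s$.
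\end{proposition}

\begin{IEEEproof}
If some codeword has $L$ other codewords within distance $s$, we take it as
$\mb Y$. Assume this is not the case. Let $A_d$ be the average number of
codewords at distance $d$ from a codeword. Then $\sum_{d=0}^sA_d\le L$.

For $W\in E_w(q,n)$, the space $\cU_W$ has $q^{m(n-w)}$ cosets. By the
Cauchy--Schwarz inequality, the coset of a uniformly chosen codeword contains at
least $q^{mw-r}$ codewords on average. Let $p_d$ be the fraction of the subspaces
$W$ that contain a given subspace of dimension $d$. Averaging over $W$, first for
$\cC$ and then for the whole space, we obtain
\[
 \sum_{d=0}^wA_dp_d\ge q^{mw-r},\qquad\sum_{d=0}^w\Nr(d)p_d=q^{mw}.
\]
The terms with $d\le s$ contribute at most $L\le\frac12q^{mw-r}$ to the first
sum. Hence there is $d$ with $s<d\le w$ and $A_d\ge\frac12q^{-r}\Nr(d)$.

Let $u=d-s$. Choose $\mb C_0\in\cC$ and a matrix $\mb E$ of rank $u$ uniformly
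and independently, and put $\mb Y=\mb C_0+\mb E$. By (\ref{eq:recip}), the
expected number of codewords at distance $d$ from $\mb C_0$ and at distance $s$
from $\mb Y$ is
\begin{equation}\label{eq:expected}
 A_d\frac{\Jr(u,s,d)}{\Nr(u)}=A_d\frac{\Jr(d,s,u)}{\Nr(d)}
 \ge\tfrac12q^{-r}\Jr(d,s,u).
\end{equation}
Suppose that $\mb X$ has rank $s$ and that its row and column spaces meet those
of $\mb E$ trivially. Then $\mb E+\mb X$ has rank $d$. Counting these matrices
$\mb X$ and using (\ref{eq:basic}) gives
\[
 \Jr(d,s,u)\ge q^{su}{m-u\brack s}\,q^{su}{n-u\brack s}\,|\mathrm{GL}_s(q)|
 \ge\tfrac14q^{H(s)}.
\]
Thus (\ref{eq:expected}) is at least $L$, and some choice of $\mb C_0$ and
$\mb E$ yields $L$ such codewords. The total distance is $u+Ls=d+(L-1)s$.
\end{IEEEproof}

\begin{corollary}\label{cor:converse}
Let $\epsilon<\rho^2$. For all large $n$, every code $\cC$ of rate at least
$1-h(\rho)-\epsilon$ satisfies
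\[
 \La(\cC,\rho)\ge1+\frac{(1-\rho)(\rho^2-\epsilon)}{\epsilon}.
\]
\end{corollary}

\begin{IEEEproof}
Suppose that a fixed value $L$ of $\La$ occurs for infinitely many $n$. Put
$r=(h(\rho)+\epsilon)mn$, and let $s$ and $w$ be the least integers satisfying
(\ref{eq:sw}). Then $w/n\to h(\rho)+\epsilon<1$ and $s/n\to\rho_0$, where
$\rho_0\in(\rho,1)$ is defined by $h(\rho_0)=h(\rho)+\epsilon$. Since
$\rho_0<h(\rho_0)$, we have $s\le w\le n$ for large $n$.
Proposition~\ref{prop:converse} and (\ref{eq:avdef}) give
\begin{equation}\label{eq:interp}
 (L+1)\rho\le h(\rho_0)+(L-1)\rho_0.
\end{equation}
Therefore
$(L-1)(\rho_0-\rho)\ge2\rho-h(\rho)-\epsilon=\rho(1-b+b\rho)-\epsilon
\ge\rho^2-\epsilon$. On the other hand,
$\epsilon=(\rho_0-\rho)(1+b-b\rho-b\rho_0)\ge(\rho_0-\rho)(1-\rho)$.
\end{IEEEproof}

For $L=1$, the bound (\ref{eq:interp}) is the Singleton bound, which Gabidulin
codes attain. As $L$ grows it tends to the capacity bound $\rho\le\rho_0$. As $b$
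tends to $0$ it becomes the generalized Singleton bound of \cite{st}.

\section{List size of random linear rank metric codes}\label{sec:random}

Let $r=\lfloor(h(\rho)+\epsilon)mn\rfloor$. Let
$\phi:\gf(q)^{m\times n}\to\gf(q)^r$ be a uniformly random linear map, and let
$\cC=\ker\phi$. The rate of $\cC$ is at least $1-h(\rho)-\epsilon$. We say that
an event holds \emph{with high probability} if its probability tends to $1$. The
map $\phi$ is onto with high probability, so our results also hold for a
uniformly random subspace of codimension $r$.

Let $t$ be an integer with $\lfloor\rho n\rfloor\le t\le(\rho+\epsilon/4)n$. We
call a matrix \emph{light} if its rank is at most $t$. Put
\[
 \theta=\tfrac13\min\{b,\rho,1-\rho\},\qquad D=\lceil6\theta^{-4}\rceil,\qquad
 g=r-H(t).
\]
Note that $\theta$ and $D$ depend on neither $\epsilon$ nor $q$. Since
$\epsilon<1-\rho$ and $h'\le2$, for large $n$ we have
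\begin{equation}\label{eq:theta}
 t\ge\theta n,\qquad n-t\ge2\theta n,\qquad m+n\le n/\theta,\qquad
 r\le n^2/\theta,\qquad g\ge\epsilon n^2/3.
\end{equation}
The number of light matrices is at most $q^{H(t)+O(n)}$.

\subsection{Additive Properties of Balls with Rank Radii}

We first show that light matrices rarely satisfy linear relations. Define
\[
 f(\mb E)=|\{S\in E_t(q,n):\row(\mb E)\subseteq S\}|.
\]
This function is at least $1$ on light matrices and is $0$ elsewhere. Its sum is
${n\brack t}q^{mt}\ge q^{H(t)}$. After normalization, it is the error
distribution of an equal row space channel in the sense of \cite{gy}.

\begin{proposition}\label{prop:two}
For every matrix $\mb V$,
\[
 \sum_{\mb E}f(\mb E)f(\mb E+\mb V)\le q^{H(t)-\theta^2n\,\rk(\mb V)+O(n)}.
\]
In particular, this bounds the number of light $\mb E$ for which $\mb E+\mb V$ is
light.
\end{proposition}

\begin{IEEEproof}
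Let $v=\rk(\mb V)$. The sum counts the triples $(S,S',\mb E)$ with
$\mb E\in\cU_S$ and $\mb E+\mb V\in\cU_{S'}$. Let $W=S+S'$ have dimension $t+i$,
where $0\le i\le n-t$. The pair $(S,S')$ contributes $q^{m(t-i)}$ if
$\row(\mb V)\subseteq W$, and nothing otherwise. At most
${n-v\brack t+i-v}{t+i\brack t}^2$ pairs contribute. By (\ref{eq:basic}), their
total is at most $64q^{x}$, where
\begin{align*}
 x&=(t+i-v)(n-t-i)+2ti+m(t-i)\\
  &=H(t)-i(m-n)-i^2-v(n-t-i).
\end{align*}
If $i\ge\theta n$, then $i^2\ge\theta^2nv$. Otherwise
$v(n-t-i)\ge\theta nv\ge\theta^2nv$.
\end{IEEEproof}

A $k\times k$ matrix over $\gf(q)$ acts on $k$-tuples of $m\times n$ matrices by
forming linear combinations. We call a tuple light if all its members are light.

\begin{proposition}\label{prop:three}
Let $k$ be fixed, let $A,A'\in\mathrm{GL}_k(q)$, and let $V$ be any $k$-tuple of
matrices. The number of pairs $(X,X')$ of light $k$-tuples for which $AX+A'X'+V$
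is light is at most $q^{2kH(t)-k\theta^2n^2+O(n)}$.
\end{proposition}

\begin{IEEEproof}
Fix a nontrivial additive character $\chi$ of $\gf(q)$, and let
$\hat f(\mb Z)=\sum_{\mb E}f(\mb E)\chi(\mathrm{tr}(\mb E\mb Z^T))$. The sum over
$\cU_S$ vanishes unless $S$ is orthogonal to $\row(\mb Z)$. Hence for $\mb Z$ of
rank $j$ we have $\hat f(\mb Z)=q^{mt}{n-j\brack t}\ge0$, which is $0$ for
$j>n-t$.

Let $F$ be the product of $f$ over the members of a tuple. The number in question
is at most $\sum_{X,X'}F(X)F(X')F(AX+A'X'+V)$. By Fourier inversion, this is at
most
\[
 q^{-kmn}\sum_Z\hat F(Z)\hat F(A^TZ)\hat F(A'^TZ)
 \le q^{-kmn}\sum_Z\hat F(Z)^3
 =\Big(q^{-mn}\sum_{\mb Z}\hat f(\mb Z)^3\Big)^k.
\]
The middle step is H\"older's inequality, since $A^T$ and $A'^T$ permute the
tuples. Inside the last parenthesis, the matrices of rank $j\le n-t$ contribute
at most $256q^x$, where
\begin{align*}
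 x&=-mn+H(j)+3mt+3t(n-j-t)\\
  &=2H(t)-(m-t-j)(n-t-j)-tj.
\end{align*}
If $j\ge\theta n$, then $tj\ge\theta^2n^2$. Otherwise
$(m-t-j)(n-t-j)\ge\theta^2n^2$.
\end{IEEEproof}

\subsection{Structure of the Lists}

A \emph{cluster} is a nonempty set of nonzero light matrices with the same image
under $\phi$. For $\mb Y\notin\cC$, the light matrices $\mb Y-\mb C$ with
$\mb C\in\cC$, if there are any, form a cluster.
Proposition~\ref{prop:structure} below says that a cluster is linearly
independent apart from a part of bounded dimension.

\begin{proposition}\label{prop:structure}
With high probability, all of the following hold.
\begin{enumerate}
\item The code $\cC$ contains no nonzero light matrix.
\item Every linearly independent cluster $B$ satisfies
$\sum_{\mb E\in B}\big(r-H(\rk(\mb E))\big)\le r+n^{3/2}$.
\item If a linearly dependent cluster spans a space of dimension $\ell$, then
$\ell g\le r-\theta^2n^2+n^{3/2}$.
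\item Every cluster $P$ is contained in $B\cup\mathcal F$, where $B\subseteq P$
is linearly independent and $\mathcal F$ is a subspace of the span of $P$ with
$\dim\mathcal F\le D$.
\end{enumerate}
\end{proposition}

We prove Proposition~\ref{prop:structure} in Appendix~\ref{app:structure}. For
fixed $q$ nothing more is needed, because $\mathcal F$ has at most $q^D$
elements. The next result replaces this count by one that does not involve $q$.
We write $x_+=\max\{x,0\}$.

\begin{proposition}\label{prop:core}
There is an integer $\Delta$, depending only on $\theta$, such that the following
holds with high probability. Every cluster $P$ that spans a space of dimension at
most $D$ satisfies $\sum_{\mb E\in P}(t-\rk(\mb E))\le\Delta n$.
\end{proposition}

We prove Proposition~\ref{prop:core} in Appendix~\ref{app:core}, by showing that
such a cluster lies on finitely many points and curves of bounded total degree.

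\subsection{Average-Radius List Decoding}

The two previous results bound the total amount by which codewords can come
closer than $t$ to a received matrix.

\begin{proposition}\label{prop:deficit}
Let $K=\theta^{-2}+\Delta$. With high probability, every
$\mb Y\in\gf(q)^{m\times n}$ satisfies
\begin{equation}\label{eq:deficit}
 \sum_{\mb C\in\cC}\big(t-\rk(\mb Y-\mb C)\big)_+\le Kn.
\end{equation}
\end{proposition}

\begin{IEEEproof}
Assume the conclusions of Propositions~\ref{prop:structure} and \ref{prop:core}.
If $\mb Y\in\cC$, the sum equals $t$. Otherwise it is zero or a sum over a
cluster $P\subseteq B\cup\mathcal F$. The set $P\cap\mathcal F$ contributes at
most $\Delta n$. For $u\le t$, (\ref{eq:theta}) gives
\[
 r-H(u)\ge H(t)-H(u)=(t-u)(m+n-t-u)\ge4\theta n(t-u).
\]
Hence $B$ contributes at most $(r+n^{3/2})/(4\theta n)\le\theta^{-2}n$.
\end{IEEEproof}

\begin{corollary}\label{cor:average}
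With high probability, $\La(\cC,\rho)\le\lceil4K/\epsilon\rceil$, where $K$
depends only on $b$ and $\rho$.
\end{corollary}

\begin{IEEEproof}
Take $t=\lfloor(\rho+\epsilon/4)n\rfloor$ and $L=\lceil4K/\epsilon\rceil$. By
(\ref{eq:deficit}), the distances from any matrix to $L+1$ distinct codewords add
up to at least $(L+1)t-Kn$. Since $(L+1)\epsilon/4>K$, this exceeds $(L+1)\rho n$
for large $n$.
\end{IEEEproof}

By Corollaries~\ref{cor:converse} and \ref{cor:average}, random linear codes have
the least possible average-radius list size, up to a factor that depends on
neither $\epsilon$ nor $q$. Our constant $K$ is very large, and it is unbounded
as $\theta$ tends to $0$.

\subsection{Ordinary List Decoding}

For ordinary list decoding, the list size itself can be determined.

\begin{proposition}\label{prop:exact}
If $\epsilon<\theta^3h(\rho)$, then
$L(\cC,\rho)\ge\lceil h(\rho)/\epsilon\rceil$ with high probability. If $q$ is
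fixed and $\epsilon\le\theta^2b/q^D$, then
$L(\cC,\rho)\le\lfloor h(\rho)/\epsilon\rfloor+1$ with high probability.
\end{proposition}

We prove Proposition~\ref{prop:exact} in Appendix~\ref{app:exact}. The lower
bound places no restriction on $q$. Together with Corollary~\ref{cor:average}, it
shows that the ordinary list size of a random linear code is $\Theta(1/\epsilon)$
uniformly over all finite fields.

\appendices

\section{Proof of Proposition~\ref{prop:structure}}\label{app:structure}

The plan is to fix a basis of a cluster and to examine the coordinates of its
other members. Proposition~\ref{prop:three} shows that, modulo a space of bounded
dimension, each member is a multiple of a single basis element.
Proposition~\ref{prop:two} then shows that few basis elements arise in this way.

All our union bounds have the same form. The images under $\phi$ of $\ell$
linearly independent matrices are independent and uniform. Hence
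\begin{equation}\label{eq:union}
 \Pr\{\phi\text{ has rank at most $1$ on their span}\}\le q^{\ell-(\ell-1)r}.
\end{equation}
This event occurs whenever the matrices lie in the span of a cluster. The choice
of boundedly many ranks and of boundedly many coefficients in $\gf(q)$ costs a
factor $q^{O(n)}$.

\begin{IEEEproof}
\emph{Independent clusters.} The expected number of nonzero light codewords is at
most $q^{-g+O(n)}$, which proves the first claim. Consequently, the image of a
cluster under $\phi$ is nonzero, and no two members of a cluster are
proportional.

Let $M=\lceil7/(\theta\epsilon)\rceil$ and $\ell\le M$. By (\ref{eq:union}), an
independent cluster with ranks $u_1,\dots,u_\ell$ exists with probability at most
$q^{r-\sum_i(r-H(u_i))+O(n)}$. This proves the second claim for clusters of size
at most $M$. Since $Mg>r+n^{3/2}$, there is then no independent cluster of size
$M$. So the second claim holds in general, and every cluster spans a space of
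dimension less than $M$.

\emph{Links.} Let $P$ be a cluster, and let $B\subseteq P$ be a basis of its span,
with $|B|=\ell$. Let $T$ be the matrix whose rows are the coordinates in $B$ of
the members of $P\setminus B$. A \emph{link of order $k$} consists of a set
$G\subseteq P\setminus B$ and two disjoint sets $I,I'\subseteq B$, all of size
$k$, such that the submatrices $T_{G,I}$ and $T_{G,I'}$ are invertible.

We count the bases $B$ that can carry such a link. Fix the rows of $T$ indexed by
$G$ and the $\ell-2k$ members of $B$ outside $I\cup I'$.
Proposition~\ref{prop:three} then bounds the number of choices for $I$ and $I'$.
In total there are at most $q^{\ell H(t)-k\theta^2n^2+O(n)}$ bases. By
(\ref{eq:union}), with high probability every link satisfies
\begin{equation}\label{eq:link}
 \ell g+k\theta^2n^2\le r+n^{3/2}.
\end{equation}
Each row of $T$ has at least two nonzero entries. So a dependent cluster has a
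link of order $1$, and the third claim follows. Also, (\ref{eq:link}) and
(\ref{eq:theta}) give $k\le\theta^{-3}$.

Take a link $(G,I,I')$ of largest order, possibly $0$. Let $\mathcal F_0$ be the
span of $G\cup I\cup I'$, so that $\dim\mathcal F_0\le3\theta^{-3}$. Let
$\mb E\in P\setminus(B\cup\mathcal F_0)$. By subtracting combinations of $G$ from
$\mb E$, we obtain a matrix $\mb E_1$ whose coordinates vanish on $I$, and a
matrix $\mb E_2$ whose coordinates vanish on $I'$. Since
$\mb E\notin\mathcal F_0$, each of them has a nonzero coordinate outside
$I\cup I'$. Suppose that $\mb E_1$ has one at $\mb X$ and $\mb E_2$ has one at
$\mb X'\ne\mb X$. Then $(G\cup\{\mb E\},I\cup\{\mb X\},I'\cup\{\mb X'\})$ is a
larger link, which is impossible. Hence $\mb E_1$ has exactly one nonzero
coordinate outside $I\cup I'$, and
\begin{equation}\label{eq:parallel}
 \mb E=\lambda(\mb X+\mb V),\qquad\lambda\ne0,\quad\mb X\in B,\quad
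 \mb V\in\mathcal F_0.
\end{equation}
Here $\mb V\ne\mb 0$, because $\mb E$ and $\mb X$ are not proportional.

\emph{The subspace $\mathcal F$.} Let $\mathcal F$ be spanned by $\mathcal F_0$
and by all the matrices $\mb X$ that occur in (\ref{eq:parallel}). Then
$P\subseteq B\cup\mathcal F$. Among these matrices, choose
$\mb X_1,\mb X_2,\dots$ forming a basis of $\mathcal F/\mathcal F_0$. For each
$i$ there is a nonzero $\mb V_i\in\mathcal F_0$ such that $\mb X_i+\mb V_i$ is
light. We bound the number of indices in two cases.

First suppose that $d=\lceil2\theta^{-4}\rceil$ indices have $\rk(\mb V_i)>t/2$.
Consider the independent tuple formed by a light basis of $\mathcal F_0$, of size
$a$, and by these $d$ matrices $\mb X_i$. By Proposition~\ref{prop:two}, there
are at most $q^{(a+d)H(t)-d\theta^3n^2/2+O(n)}$ such tuples. We have
$d\theta^3n^2/2\ge n^2/\theta\ge r$. By (\ref{eq:union}), the probability that
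this case occurs for some cluster is at most $q^{-g+O(n)}$.

Next suppose that $d=\lceil\theta^{-3}\rceil$ indices have $\rk(\mb V_i)\le t/2$.
These $\mb V_i$ are all proportional. Indeed, $\phi$ has rank at most $1$ on
$\mathcal F_0$, so two independent ones would span a space containing a nonzero
light codeword. Let $\mb V$ be one of them and let $v=\rk(\mb V)$. Consider the
independent tuple formed by $\mb V$ and by these $d$ matrices $\mb X_i$. There
are at most $q^{H(v)+d(H(t)-\theta^2nv)+O(n)}$ such tuples, and
$H(v)\le nv/\theta\le d\theta^2nv$. By (\ref{eq:union}), this case also has
probability at most $q^{-g+O(n)}$.

Thus, with high probability, every cluster has
$\dim\mathcal F\le3\theta^{-3}+2\theta^{-4}+\theta^{-3}\le D$.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:core}}\label{app:core}

Two lemmas come first. They control the ranks of combinations of a few codewords
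with coefficients in an extension field.

\begin{lemma}\label{lem:nonfield}
Let $\Lambda$ be a $\gf(q)$-subspace of $\gf(q^e)$ of dimension $\ell$ with
$1\in\Lambda$. The number of $m\times n$ matrices with entries in $\Lambda$ and
rank $u$ over $\gf(q^e)$ is at most $2^{m+n}q^{\ell H(u)}$. If $\Lambda$ is not a
field and $\theta n\le u\le(1-\theta)n$, then it is at most
\[
 4(m+1)2^{m+n}q^{\ell H(u)-\sigma^2n^2},\qquad\text{where }
 \sigma=\frac{\theta}{4\ell^2}.
\]
\end{lemma}

\begin{IEEEproof}
There are at most $2^{m+n}$ choices for the position of an invertible $u\times u$
submatrix $\mb M$. Up to the order of rows and columns, the matrix is
\[
 \begin{pmatrix}\mb M&\mb B\\ \mb A&\mb A\mb G\mb B\end{pmatrix},\qquad
 \mb G=\mb M^{-1}.
\]
The blocks $\mb M,\mb A,\mb B$ have $H(u)$ entries in all, which gives the first
bound. For the second, fix $\mb M$, and choose the entries of $\mb A$ and $\mb B$
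independently and uniformly in $\Lambda$. We bound the probability that all the
entries of $\mb A\mb G\mb B$ lie in $\Lambda$. Below, functionals are
$\gf(q)$-linear maps from $\gf(q^e)$ to $\gf(q)$, and they act on matrices entry
by entry.

Write $\mb G=\sum_{k=1}^e\omega_k\mb G_k$, where the $\omega_k$ form a basis of
$\gf(q^e)$ and the $\mb G_k$ have entries in $\gf(q)$. The polynomial
$\det(\sum_kz_k\mb G_k)$ is nonzero and has degree $u$. Its order of vanishing at
a point is at least the corank of the matrix there. By Lemma~\ref{lem:sz}, there
is a functional $\psi$ with $\rk(\psi(\mb G))\ge u-u/q\ge u/2$.

Let $\lambda_1,\dots,\lambda_\ell$ be a basis of $\Lambda$. Since $\Lambda$
contains $1$ and is not a field, the products $\lambda_i\lambda_j$ span a space
strictly larger than $\Lambda$. So the only $x$ with
$\lambda_i\lambda_jx\in\Lambda$ for all $i$ and $j$ is $x=0$. It follows that
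$\psi(x)=\sum_{i,j}\varphi_{ij}(\lambda_i\lambda_jx)$ for some functionals
$\varphi_{ij}$ that vanish on $\Lambda$. One of them, say $\varphi=\varphi_{ij}$,
satisfies $\rk(\varphi(\lambda_i\lambda_j\mb G))\ge u/(2\ell^2)\ge2\sigma n$.
Consider the $\gf(q)$-bilinear form $\varphi(\mb a\mb G\mb b^T)$ on
$\Lambda^u\times\Lambda^u$. Its restriction to
$\lambda_i\gf(q)^u\times\lambda_j\gf(q)^u$ has matrix
$\varphi(\lambda_i\lambda_j\mb G)$, so the form has rank $p\ge2\sigma n$.

The probability that $\varphi(\mb A\mb G\mb B)=\mb 0$ thus equals the probability
that $\mb A_0\mb B_0=\mb 0$, where $\mb A_0\in\gf(q)^{(m-u)\times p}$ and
$\mb B_0\in\gf(q)^{p\times(n-u)}$ are independent and uniform. The matrices
$\mb A_0$ of rank $i$ contribute at most $4q^{-(m-u-i)(p-i)-i(n-u)}$. Each of
$m-u$, $n-u$, and $p$ is at least $2\sigma n$. If $i\ge\sigma n$, then
$i(n-u)\ge\sigma^2n^2$. Otherwise $(m-u-i)(p-i)\ge\sigma^2n^2$. Summing over $i$
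completes the proof.
\end{IEEEproof}

Let $\Omega$ be the algebraic closure of $\gf(q)$. The \emph{degree} of a point of
a projective space over $\Omega$ is the size of its orbit under the Frobenius map
$x\mapsto x^q$. If one coordinate is scaled to $1$, this is the degree over
$\gf(q)$ of the field generated by the coordinates. Put
\[
 \kappa=\frac{\theta^2}{16D^4},\qquad\eta=\frac{\theta\kappa}{2D}.
\]

\begin{lemma}\label{lem:extension}
With high probability, the following holds for all $k\le D$, all linearly
independent $\mb C_1,\dots,\mb C_k\in\cC$, and all points
$(x_1:\dots:x_k)$ over $\Omega$ of degree $e\le n$. The matrix $\sum_ix_i\mb C_i$
has rank greater than $t$. If $e>D$, it has rank greater than $t+\eta n$.
\end{lemma}

\begin{IEEEproof}
Scale one coordinate to $1$. Let $\Lambda\subseteq\gf(q^e)$ be the $\gf(q)$-span
of the coordinates, with basis $\lambda_1,\dots,\lambda_\ell$. Then
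$\sum_ix_i\mb C_i=\sum_{j=1}^\ell\lambda_j\mb C'_j$ for linearly independent
codewords $\mb C'_j$. There are $q^{O(n)}$ choices for $e$ and the $\lambda_j$.
Given these, the matrix $\sum_j\lambda_j\mb C'_j$ determines the $\mb C'_j$, and
they all lie in $\cC$ with probability $q^{-\ell r}$.

By the first bound of Lemma~\ref{lem:nonfield}, a rank at most $t$ occurs with
probability at most $q^{-g+O(n)}$. Now let $e>D$. Then $\Lambda$ is not a field,
since it generates a field of degree $e>\ell$. For $t<u\le t+\eta n$, we have
$\theta n\le u\le(1-\theta)n$ and
\[
 \ell(H(u)-r)\le D(H(u)-H(t))\le D\eta n^2/\theta=\kappa n^2/2.
\]
Since $\sigma^2\ge\kappa$, the second bound shows that such a rank occurs with
probability at most $q^{-\kappa n^2/2+O(n)}$.
\end{IEEEproof}

We turn to Proposition~\ref{prop:core}. We first cover the light points by
varieties of bounded degree on which the rank is at most $t+\eta n$.
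Lemma~\ref{lem:extension} then forces these varieties to be points or curves. On
each curve we count the zeros of a minor.

\begin{IEEEproof}
Assume the conclusion of Lemma~\ref{lem:extension}. Put
$s=\lfloor\eta n/D\rfloor$ and $\Delta=\lceil D^2D!\,(2D/\eta)^D\rceil$. Let $n$
be so large that $n/s\le2D/\eta$ and $n\ge2\Delta^2$.

The code has no nonzero light word, so $\phi$ has rank exactly $1$ on the span of
$P$. This span therefore has a basis $\mb Y,\mb C_1,\dots,\mb C_k$ with
$\mb C_i\in\cC$ and $k<D$. If $k=0$, then $|P|=1$ and we are done. Otherwise let
$\mb E(x)=x_0\mb Y+\sum_{i=1}^kx_i\mb C_i$ for $x\in\mathbb P^k(\Omega)$.
Distinct members of $P$ give distinct points $x$. It is enough to show that every
finite set $\Sigma$ of points satisfies
\begin{equation}\label{eq:goal}
 \sum_{x\in\Sigma}\big(t-\rk(\mb E(x))\big)_+\le\Delta t.
\end{equation}

We use the following observation twice. Suppose that a matrix over a local ring
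has rank $u$ modulo the maximal ideal $\mathfrak m$. Then its minors of order
$a>u$ lie in $\mathfrak m^{a-u}$. Indeed, invertible row and column operations
bring the matrix to the form $\mathrm{diag}(\mb I_u,\mb N)$, where $\mb N$ has
entries in $\mathfrak m$.

\emph{A cover of bounded degree.} For $0\le j\le D$, let
$X_j=\{x:\rk(\mb E(x))\le t+js\}$. Call a variety \emph{stable} if it is an
irreducible component of both $X_j$ and $X_{j+1}$ for some $j<D$. Every point of
$X_0$ lies in a chain $Z_0\subseteq\dots\subseteq Z_D$, where $Z_j$ is an
irreducible component of $X_j$. The dimensions are less than $D$, so two
consecutive members are equal. Hence the union $Z$ of all stable varieties
contains $X_0$. The set $Z$ is invariant under the Frobenius map, and the rank is
at most $t+\eta n$ on $Z$.

The set $X_{j+1}$ is defined by the minors of order $t+(j+1)s+1\le n$. By the
observation, they vanish to order at least $s$ along every component of $X_j$. By
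Lemma~\ref{lem:bezout}, the common components of $X_j$ and $X_{j+1}$ of
codimension $c$ have total degree at most $c!\,(n/s)^c$. This also holds
trivially for $c=0$. Summing over $j$ and $c$, the components of $Z$ have total
degree at most $\Delta$. Intersecting with a hyperplane does not increase the
total degree.

\emph{The set $W=Z\cap\{x_0=0\}$ is finite.} Suppose not. We intersect $W$ with
the coordinate hyperplanes one at a time. Each step lowers the dimension by at
most one, so we reach a Frobenius-invariant set $W'\subseteq W$ of dimension
exactly $1$ and total degree at most $\Delta$. Let $\Gamma$ be a component of
$W'$ of dimension $1$, and let $x_i/x_j$ be a nonconstant function on $\Gamma$.
This function maps the normalization of $\Gamma$ onto the projective line, and
$x_j$ has at most $\Delta$ zeros on the normalization. So all but at most
$\Delta$ elements of $\Omega$ are values of $x_i/x_j$ at points of $\Gamma$ with
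$x_j\ne0$.

Choose a prime $p$ with $\Delta<p\le2\Delta$. Since $q^p-q>\Delta$, there is a
point $x\in\Gamma$ with $x_j\ne0$ and $x_i/x_j=a\in\gf(q^p)\setminus\gf(q)$. The
degree of $x$ is a multiple of $p$, and so it exceeds $D$. The conjugates of $x$
over $\gf(q^p)$ lie on the hyperplane $x_i=ax_j$ and on conjugates of $\Gamma$.
The latter are components of $W'$, and none is contained in that hyperplane.
Hence $x$ has at most $\Delta$ conjugates over $\gf(q^p)$, and its degree is at
most $2\Delta^2\le n$. As $x_0=0$, Lemma~\ref{lem:extension} gives
$\rk(\mb E(x))>t+\eta n$. This contradicts $x\in Z$.

\emph{Counting on the components.} Since $W$ is finite, every component of $Z$ is
a point or a curve. Also $|W|\le\Delta$, so every point of $W$ has degree at most
$\Delta$. A component that is a point contributes at most $t$ to
(\ref{eq:goal}). A component $\Gamma$ that is a curve meets $W$, and by
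Lemma~\ref{lem:extension} the rank there exceeds $t$. So some minor of order $t$
is not identically zero on $\Gamma$. This minor has $t\deg\Gamma$ zeros on the
normalization of $\Gamma$, counted with multiplicity. By the observation, it
vanishes to order at least $(t-\rk(\mb E(x)))_+$ above each $x\in\Gamma$. Thus
$\Gamma$ contributes at most $t\deg\Gamma$. Summing over the components gives
(\ref{eq:goal}).
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:exact}}\label{app:exact}

For the upper bound, we show that one linear dependency costs a cluster more
members than the subspace $\mathcal F$ can supply. For the lower bound, we apply
the second moment method to errors drawn from the equal row space channel. Take
$t=\lfloor\rho n\rfloor$ and write $h=h(\rho)$. Then $H(t)=(h+o(1))mn$,
$g=(\epsilon+o(1))mn$, and $n^2=(b+o(1))mn$.

\begin{IEEEproof}[Proof of the upper bound]
Assume the conclusions of Proposition~\ref{prop:structure}. A ball of radius $t$
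centered at a codeword contains one codeword, so it is enough to bound the size
of a cluster. An independent cluster has size at most
$(r+n^{3/2})/g=h/\epsilon+1+o(1)$. By the third and fourth claims, a dependent
cluster has size at most
\[
 \frac{r-\theta^2n^2+n^{3/2}}{g}+q^D
 =\frac h\epsilon+1-\frac{\theta^2b}{\epsilon}+q^D+o(1)
 \le\frac h\epsilon+1+o(1).
\]
For large $n$, both sizes are at most $\lfloor h/\epsilon\rfloor+1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the lower bound]
Let $L=\lceil h/\epsilon\rceil-1$, so that $L\epsilon<h$. Let
$E=(\mb E_0,\dots,\mb E_L)$ consist of independent random matrices, each with
distribution proportional to $f$. Let $\mathcal D(E)$ be the span of their
differences. Define a function of the code by
\[
 Q=\Pr\nolimits_E\{E\text{ is linearly independent and }
 \mathcal D(E)\subseteq\cC\}.
\]
If $Q>0$, then $L+1$ distinct light matrices lie in one coset of $\cC$, and
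$L(\cC,\rho)\ge L+1$. No value of $\mb E_i$ has probability above $q^{-mt}$, so
$E$ is linearly independent with probability $1-o(1)$. Hence
$\Ex[Q]=(1-o(1))q^{-Lr}$.

Let $E'$ be an independent copy of $E$. Let $\pi_j$ be the probability that each
of $E$ and $E'$ is linearly independent and that
$\dim(\mathcal D(E)\cap\mathcal D(E'))=j$. Then
$\Ex[Q^2]=q^{-2Lr}\sum_{j=0}^Lq^{jr}\pi_j$. Since
$\Pr\{Q>0\}\ge\Ex[Q]^2/\Ex[Q^2]$, it remains to show that $q^{jr}\pi_j\to0$ for
$1\le j\le L$.

The event defining $\pi_j$ implies $AE=A'E'$ for two $j\times(L+1)$ matrices $A$
and $A'$ of rank $j$ whose rows sum to zero. By a union bound and the
Cauchy--Schwarz inequality,
\[
 \pi_j\le q^{O(1)}\max_A\Pr\{A(E-E')=0\}.
\]
The members of $E-E'$ are independent. By Proposition~\ref{prop:two}, their common
distribution $\nu$ satisfies
\begin{equation}\label{eq:nu}
 \nu(\mb V)\le q^{-H(t)-\theta^2n\,\rk(\mb V)+O(n)}.
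\end{equation}
After row operations and a reordering of the columns, $A=(I_j\mid-T)$. No row of
$T$ is zero, because the rows of $A$ sum to zero. Let $\mb W_1,\dots,\mb W_j$ be
the combinations of the last $L+1-j$ members of $E-E'$ given by the rows of $T$,
and put $\xi_i=q^{-\theta^2n\,\rk(\mb W_i)}\le1$. By (\ref{eq:nu}) and H\"older's
inequality,
\[
 \Pr\{A(E-E')=0\}=\Ex\Big[\prod_{i=1}^j\nu(\mb W_i)\Big]
 \le q^{-jH(t)+O(n)}\max_i\Ex[\xi_i^j].
\]
Since row $i$ of $T$ is nonzero, each value of $\mb W_i$ has probability at most
$\max\nu\le q^{-H(t)+O(n)}$. With $p=\theta^{-3}$, the bound $H(v)\le nv/\theta$
gives
\[
 \Ex[\xi_i^p]\le q^{-H(t)+O(n)}\sum_{v=0}^n\Nr(v)q^{-nv/\theta}
 \le q^{-H(t)+O(n)}.
\]
We have $\Ex[\xi_i^j]\le\Ex[\xi_i^p]$ for $j\ge p$, and
$\Ex[\xi_i^j]\le\Ex[\xi_i^p]^{j/p}$ for $j<p$ by Jensen's inequality. Therefore
\[
 q^{jr}\pi_j\le q^{jg-\min\{1,j\theta^3\}H(t)+O(n)}.
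\]
The exponent equals $(j\epsilon-\min\{1,j\theta^3\}h+o(1))mn$. It tends to
$-\infty$, because $j\epsilon<h$ and $\epsilon<\theta^3h$.
\end{IEEEproof}

\end{document}
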